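# Calabi–Yau objects in category $\mathcal O$: a proof by a determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazorchuk proved that the modules $\theta_wL_d$ are Calabi–Yau objects for the principal block of category $\mathcal O$, and found the exact homological and grading shifts. We give a one-page proof, uniform in all types. Kazhdan–Lusztig combinatorics bounds the shifts from one side, and a determinant forces equality. Mazorchuk also states that the isomorphisms come from a natural transformation on the whole derived category. We show that this supplement fails in types $E_7$ and $E_8$. We prove it, in all types, after restriction to the category attached to a right cell.

## 1. Results

Let $\mathfrak g$ be a complex semisimple Lie algebra with Weyl group $W$ and longest element $w_0$. The principal block $\mathcal O_0$ is the module category of a basic finite-dimensional Koszul algebra $A$ [So1, BGS]. Let $\mathcal D$ be the bounded derived category of finite-dimensional graded $A$-modules. Its Serre functor is $\mathbb S=A^*\otimes_A^{\mathbf L}-$. The shift $\langle1\rangle$ lowers degrees by one, and $[1]$ is the homological shift.

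For $w\in W$, let $L_w$ be the simple module of highest weight $w\cdot0$, placed in degree $0$. Let $\theta_w$ be the corresponding indecomposable projective functor. With $\mathbf a$ denoting Lusztig's function, put
$$\mathbf n(w)=\mathbf a(w_0w),\qquad \mathbf b(w)=\mathbf a(w)-\mathbf a(w_0w).$$
Fix a two-sided cell $\mathcal J$. Write $n$ and $b$ for the constant values of $\mathbf n$ and $\mathbf b$ on it, and put $\Sigma=\langle2b\rangle[2n]$.

**Theorem 1.** *For all $x,y\in\mathcal J$,*
$$\mathbb S(\theta_xL_y)\cong\theta_xL_y\,\big\langle2(\mathbf a(y)-\mathbf a(w_0y))\big\rangle\,[2\mathbf a(w_0y)].$$

Taking $y=d$ a Duflo involution and $x\sim_Rd$ gives Mazorchuk's main theorem [M, Theorem A], grading included. Forgetting the grading, $\theta_xL_d$ is Calabi–Yau of dimension $2\mathbf a(w_0d)$.

**Previous work.** The proof in [M] rests on four substantial results:

- the projective dimensions of injective modules [M2];
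- the Auslander regularity of $\mathcal O_0$ [KMM];
- the Koszul–Ringel self-duality of the family $\{\theta_xL_y\}$ [M2];
- the birepresentation theory of Soergel bimodules [MMMTZ].

The related statement in the Hecke algebra is due to Mathas [Mat]; see also Lusztig [L3]. Bezrukavnikov, Finkelberg and Ostrik [BFO] used $D$-modules and Harish-Chandra bimodules to show that the long intertwining functor is exact up to shift on cell subquotients; see also [BDR] for the full twist. Elias and Hogancamp [EH] proved a graded version for Soergel bimodules in type $A$.

**What is new.** Our proof (§3) uses none of these results. It also needs no Duflo involutions, asymptotic Hecke algebra or special cases. Estimates like those in Step 1 occur in [M2, KMM, EH]. The new part is Steps 2 and 3, which turn the estimates into equalities. Step 2 is in the spirit of Springer's determinant computation of the eigenvalues of the full twist [GP, §9.2].

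**The supplement.** Theorem B of [M] asserts that, for each Duflo involution $d\in\mathcal J$, some natural transformation $\mathbb S\to\Sigma$ is invertible on all $\theta_wL_d$ with $w\sim_Rd$. As usual for graded triangulated functors, and as in the applications in [M], natural transformations are understood to commute with $\langle1\rangle$ and $[1]$. We do not reprove this assertion, because it is false in general. We prove the following two statements instead.

**Theorem 2.** *Let $d\in\mathcal J$ be a Duflo involution. Let $\mathcal A$ be the category of graded modules whose composition factors are shifts of $L_u$ with $u\le_Rd$, and let $\iota:D^b(\mathcal A)\to\mathcal D$ be the natural functor. There is a natural transformation $\mathbb S\iota\to\Sigma\iota$ that is invertible on every $\theta_wL_d$ with $w\sim_Rd$.*

**Theorem 3.** *Let $\mathfrak g$ have type $E_7$ or $E_8$, and suppose that $b+\ell(w_0)$ is odd. Let $d\in\mathcal J$ be a Duflo involution and $w\sim_Rd$. Then no natural transformation $\mathbb S\to\Sigma$ on $\mathcal D$ is invertible on $\theta_wL_d$.*

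The hypothesis holds for the three exceptional cells, which carry the characters of degrees $512$ and $4096$ [L1, Chs. 4–5]:

| type | $\mathbf a(d)$ | $\mathbf a(w_0d)$ | $\ell(w_0)$ |
|---|---|---|---|
| $E_7$ | 11 | 11 | 63 |
| $E_8$ | 11 | 26 | 120 |
| $E_8$ | 26 | 11 | 120 |

We do not settle the existence of a transformation on all of $\mathcal D$ for the other cells. The proof of Theorem 1 is independent of §§4–5.

## 2. Standard facts

Projective modules $P_w$ and Verma modules $\Delta_w$ have their tops in degree $0$. The duality $\star$ fixes each $L_w$ and inverts both shifts. Put $I_w=P_w^\star$ and $\nabla_w=\Delta_w^\star$. Then
$$\mathbb SP_w=I_w,\qquad P_e=\Delta_e,\qquad \Delta_{w_0}=L_{w_0}=\nabla_{w_0}.$$
Unless stated otherwise, $\operatorname{Hom}$ means morphisms in $\mathcal D$.

Let $\underline H_y=\sum_xp_{x,y}H_x$ be the Kazhdan–Lusztig basis, normalized by $\underline H_s=H_s+v$. Write $\underline H_x\underline H_y=\sum_zh_{x,y,z}\underline H_z$. By definition, $\mathbf a(z)=\max_{x,y}\deg h_{x,y,z}$. The two-sided preorder $\preceq$ is generated by the relations $x\preceq z$ and $y\preceq z$ for $h_{x,y,z}\ne0$. Its equivalence relation is written $\sim$.

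**(F1) Cells** [L2, P1, P4, P11, P14, Cor. 11.7]. We have $x\sim x^{-1}$ and $p_{e,x}\in v^{\mathbf a(x)}\mathbb Z[v]$. If $x\preceq y$, then $w_0y\preceq w_0x$ and $\mathbf a(x)\le\mathbf a(y)$, with equality only if $x\sim y$.

**(F2) Projective functors** [BG, So2, St]. The functor $\theta_x$ is exact, is biadjoint to $\theta_{x^{-1}}$, and commutes with $\star$. With $v$ acting as $\langle-1\rangle$, we have $\theta_xP_u\cong\bigoplus_yh_{u,x,y}P_y$. In particular, $\theta_xP_e=P_x$ and $\theta_xI_e=I_x$.

**(F3) Koszulity and the Kazhdan–Lusztig theorem** [KL, BGS]. The space $\operatorname{Hom}(L_u,L_{w_0}\langle j\rangle[k])$ vanishes unless $j=-k$. In that case its dimension is the coefficient of $v^k$ in $p_{e,w_0u}$.

**(F4) The long twisting functor** [AS; graded version in MO, Appendix]. The derived twisting functor $R$ of $w_0$ is an autoequivalence of $\mathcal D$. It commutes with the shifts and with all $\theta_x$, and $R\Delta_w\cong\nabla_{w_0w}$.

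By (F2), the multiplicity $[\theta_xL_y:L_u\langle i\rangle]=\dim\operatorname{Hom}(\theta_{x^{-1}}P_u\langle i\rangle,L_y)$ is the coefficient of $v^i$ in $h_{u,x^{-1},y}$. Hence
$$[\theta_xL_y:L_u\langle i\rangle]\ne0\ \Longrightarrow\ x\preceq y,\quad u\preceq y,\quad i\le\mathbf a(y).\tag{1}$$
Serre duality and biadjointness give
$$\operatorname{Hom}(X,\mathbb S\theta_xY)\cong\operatorname{Hom}(Y,\theta_{x^{-1}}X)^*\cong\operatorname{Hom}(X,\theta_x\mathbb SY),$$
and therefore
$$\mathbb S\theta_x\cong\theta_x\mathbb S.\tag{2}$$

## 3. Proof of Theorem 1

For $X\in\mathcal D$, let $[X:L_z\langle j\rangle[k]]$ be the multiplicity of $L_z\langle j\rangle$ in $H^{-k}(X)$. It equals both $\dim\operatorname{Hom}(P_z\langle j\rangle[k],X)$ and $\dim\operatorname{Hom}(X,I_z\langle j\rangle[k])$. If it is nonzero, we call $L_z\langle j\rangle[k]$ a *constituent* of $X$, of *index* $z$ and *level* $j$.

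Since $A$ is positively graded with $A_0$ semisimple, the grading filters $X$ by subcomplexes whose subquotients are complexes of semisimple modules. These *slices* are the objects
$$X_j\cong\text{the direct sum, with multiplicities, of the constituents of $X$ of level }j.$$

**Step 1: a symmetry and a bound.** The module $Q_z=\theta_zL_{w_0}$ is self-dual. By (F4), $RP_z\cong Q_z$ and $RQ_z\cong I_z$. Therefore
$$\begin{aligned}[RL_y:L_z\langle j\rangle[k]]&=\dim\operatorname{Hom}(L_y,Q_z\langle j\rangle[k])\\&=\dim\operatorname{Hom}(Q_z\langle-j\rangle[-k],L_y)=[R^{-1}L_y:L_z\langle-j\rangle[-k]].\end{aligned}\tag{3}$$

Suppose this number is nonzero. By adjunction, some composition factor $L_u\langle i\rangle$ of $\theta_{z^{-1}}L_y$ has a nonzero morphism to $L_{w_0}\langle j\rangle[k]$. By (F3) and (F1), $i=j+k$ and $k\ge\mathbf n(u)$. Now (1) and (F1) give
$$z\preceq y,\qquad k\ge\mathbf n(y),\qquad j+k\le\mathbf a(y).\tag{4}$$
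In particular $j\le\mathbf b(y)$, and equality forces $k=\mathbf n(y)$.

**Step 2: the bound is attained.** *For every $y\in W$, the complex $RL_y$ has a constituent of level $\mathbf b(y)$ and index $z\sim y$.*

The Grothendieck group of $\mathcal D$ is free over $\mathbb Z[t^{\pm1}]$, where $t=\langle1\rangle$. Let $(r_{z,y})$ be the matrix of $R$ in the basis of simple modules. Its determinant is $\pm1$, because $R$ maps the Verma modules to the dual Verma modules, and both families are unitriangular with respect to the simple modules.

So for some permutation $\sigma$ of $W$, the product $\prod_yr_{\sigma(y),y}$ has a nonzero constant term. By Step 1, $\deg r_{\sigma(y),y}\le\mathbf b(y)$. But
$$\sum_{y\in W}\mathbf b(y)=\sum_{y\in W}\mathbf a(y)-\sum_{y\in W}\mathbf a(w_0y)=0.$$
Hence $\deg r_{\sigma(y),y}=\mathbf b(y)$ for every $y$. Finally, $\sigma(y)\preceq y$ for all $y$ by (4). Since $\sigma$ has finite order, $\sigma(y)\sim y$.

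**Step 3: no other level occurs in the cell.** Let $\mathcal D_{\preceq}$ consist of the complexes whose constituents all have index $\preceq\mathcal J$. Call such a complex *small* if it has no $\mathcal J$-constituent, that is, no constituent with index in $\mathcal J$. By (3) and (4), $R$ and $R^{-1}$ preserve both $\mathcal D_{\preceq}$ and the small complexes.

For $X\in\mathcal D_{\preceq}$ not small, let $m(X)$ be the largest level of a $\mathcal J$-constituent. We claim that
$$m(RX)=m(X)+b.$$
Indeed, $RX$ is an iterated extension of the $RX_j$. If $X_j$ is small, so is $RX_j$. Otherwise $m(RX_j)=j+b$, by Steps 1 and 2. Thus no $RX_j$ has a $\mathcal J$-constituent of level above $m(X)+b$, and exactly one has $\mathcal J$-constituents of that level. These cannot cancel in the long exact cohomology sequences, which proves the claim.

Let $y\in\mathcal J$ and take $X=R^{-1}L_y$. The claim gives $m(R^{-1}L_y)=-b$. By the symmetry (3), every $\mathcal J$-constituent of $RL_y$ has level at least $b$. By Step 1, it therefore has the form $L_z\langle b\rangle[n]$.

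**Step 4: conclusion.** Write $\equiv$ for isomorphism in the Verdier quotient of $\mathcal D$ by the small complexes. The functor $R$ acts on this quotient. By Step 3 and (3), each of $RL_y$ and $R^{-1}L_y$ has just one slice that is not small, and
$$RL_y\equiv N\langle b\rangle[n],\qquad R^{-1}L_y\equiv N\langle-b\rangle[-n]$$
for one and the same semisimple module $N$. Hence $RL_y\equiv\Sigma R^{-1}L_y$, and so $R^2L_y\equiv\Sigma L_y$.

The equivalence $\mathbb S^{-1}R^2$ fixes every $P_z$. It therefore preserves the multiplicities of constituents, and so fixes every simple module. (In fact $\mathbb S\cong R^2$ [MS2].) Thus
$$\mathbb SL_y\equiv\Sigma L_y\qquad(y\in\mathcal J).\tag{5}$$

For $x\in\mathcal J$, the functor $\theta_x$ kills small complexes by (1), so it factors through the quotient. Applying it to (5) and using (2) gives $\mathbb S\theta_xL_y\cong\Sigma\theta_xL_y$. ∎

## 4. Proof of Theorem 2

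We have $\mathbb SL_u\cong R^2L_u$. Likewise $\mathbb S^{-1}L_u\cong R^{-2}L_u$, since $\mathbb SR^{-2}$ fixes every $I_z$. Applying (3) and (4) twice gives
$$H^i(\mathbb SL_u)=0\ \text{ for } i>-2\mathbf n(u),\qquad H^i(\mathbb S^{-1}L_u)=0\ \text{ for } i<2\mathbf n(u).\tag{6}$$
For a module $M\in\mathcal D_{\preceq}$, put $FM=H^0(\Sigma^{-1}\mathbb SM)$. From (5) and (6) we obtain three properties.

- **(a)** $F$ is right exact, and $\operatorname{Hom}(\mathbb SM,\Sigma M')=\operatorname{Hom}(FM,M')$ for every module $M'$.
- **(b)** $FM$ lies in $\mathcal D_{\preceq}$ and has the same $\mathcal J$-constituents as $M$, with multiplicities.
- **(c)** $\operatorname{Hom}(\Sigma^{-1}\mathbb SM,N[i])=0$ if $N$ is a small module and $i\le1$. Indeed, by (F1), $\Sigma\mathbb S^{-1}N$ has cohomology only in degrees $\ge2$.

Let $\overline M$ be the largest quotient of $M$ lying in $\mathcal A$, and put $D=\overline{P_e}$. Then $\mathcal A$ is the category of graded $\overline A$-modules. It is stable under every projective functor $\theta$, so $\overline{\theta M}=\theta\overline M$ by adjunction. We use three more published facts.

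- For $w\sim_Rd$, the module $\overline{P_w}=\theta_wD$ is isomorphic to $\theta_wL_d$ up to a grading shift [M2, Theorem 6].
- Every homomorphism $\theta P_e\to\theta'P_e$ comes from a natural transformation $\theta\to\theta'$ [BG, Theorem 3.5].
- Projective functors, being Soergel bimodules, form a pivotal category [So2, EW]. Consequently (2) is natural in the projective functor.

We first construct a map $FD\to D$. The Cartan matrix of $\overline A$ is symmetric by duality. So, ignoring gradings, for $w\sim_Rd$ we have
$$[D:L_w]=[\theta_wL_d:L_e]=\dim\operatorname{Hom}_A(P_{w^{-1}},L_d)=\delta_{w,d}.$$
Thus $D$ has a single $\mathcal J$-constituent $L$. By (b), so does $FD$. By (c), $FD$ has no nonzero small quotient, so it surjects onto $L$.

Choose a submodule $K\subseteq D$ that surjects onto $L$. The kernel of $K\to L$ is small. By (a) and (c), the map $FD\to L$ lifts to $K$. We obtain $\varphi:FD\to D$ with small kernel and cokernel.

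We now extend $\varphi$ by Khomenko's method [Kh]. Put $\Theta=\bigoplus_{w\in W}\theta_w$, so that $\Theta D=\overline A$. Consider the map
$$F\overline A\cong\Theta FD\xrightarrow{\ \Theta\varphi\ }\Theta D=\overline A.$$
It commutes with all endomorphisms of $\Theta$. These induce all endomorphisms of the left module $\overline A$, so it is a map of graded $A$-$\overline A$-bimodules. Compose it with the truncation $\Sigma^{-1}(A^*\otimes_A^{\mathbf L}\overline A)\to F\overline A$. Tensoring over $\overline A$ gives a natural transformation $\Sigma^{-1}\mathbb S\iota\to\iota$.

For $w\sim_Rd$, its value at $\theta_wD$ is
$$\Sigma^{-1}\mathbb S\theta_wD\longrightarrow\theta_wFD\xrightarrow{\ \theta_w\varphi\ }\theta_wD.$$
The first arrow is invertible by Theorem 1. The second is invertible because $\theta_w$ kills small modules. ∎

## 5. Proof of Theorem 3

Let $\mathcal N$ be the space of natural transformations $\mathbb S\to\Sigma$ that commute with both shifts. We compute in two ways how the long shuffling functor acts on $\mathcal N$ by conjugation.

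**Lemma 4.** *Let $\beta\in\mathcal N$ and $y\in\mathcal J$. If $\beta$ vanishes on $L_y$ or on $P_y$, then it vanishes on $L_z$ for every $z\in\mathcal J$.*

*Proof.* Suppose $\beta_{P_y}=0$. Then the composite of $P_y\twoheadrightarrow L_y$ with $\mathbb S^{-1}(\beta_{L_y}):L_y\to\mathbb S^{-1}\Sigma L_y$ is zero. By (6), the target has cohomology only in degrees $\ge0$, so morphisms to it from a module are just module maps to its $H^0$. Hence $\beta_{L_y}=0$.

Now suppose $\beta_{L_y}=0$. Let $0\to L_y\langle-1\rangle\to E\to L_z\to0$ be nonsplit, with $z\in\mathcal J$. By (a), the map $FE\to E$ induced by $\beta$ factors through $FL_z$. If $\beta_{L_z}\ne0$, its image surjects onto $L_z$ and so equals $E$. This contradicts (b), since $FL_z$ has one $\mathcal J$-constituent and $E$ has two. So $\beta_{L_z}=0$.

Finally, $\dim\operatorname{Ext}^1(L_z,L_y)$ is the Kazhdan–Lusztig coefficient $\mu(y,z)$. Any two elements of $\mathcal J$ are joined within $\mathcal J$ by a chain of pairs with $\mu\ne0$ [KL]. ∎

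Write $\beta\approx\beta'$ if $\beta-\beta'$ vanishes on all $L_z$ with $z\in\mathcal J$.

**Conjugation.** Let $\operatorname{tr}_X:\operatorname{Hom}(X,\mathbb SX)\to\mathbb C$ be the Serre trace. Let $G$ be an autoequivalence given by a complex of graded bimodules. It commutes with $\Sigma$, without signs since $2n$ is even. There is a canonical isomorphism $\kappa:G\mathbb S\to\mathbb SG$, determined by
$$\operatorname{tr}_{GX}(\kappa_X\circ Gf)=\operatorname{tr}_X(f)\qquad\text{for all } f:X\to\mathbb SX.$$
For $\beta:\mathbb S\to\Sigma$, define $G\cdot\beta$ by $(G\cdot\beta)_{GX}=G(\beta_X)\circ\kappa_X^{-1}$. Then $(GG')\cdot\beta=G\cdot(G'\cdot\beta)$.

**Lemma 5.** *Let $\eta:G\to G'$ be a morphism of the underlying functors of two such autoequivalences. Suppose that $\eta_X$ and $\eta_{\mathbb SX}$ are invertible, and that $\eta_{\Sigma X}=c\,\Sigma\eta_X$ for a scalar $c$. Then $G'\cdot\beta$ and $c\,(G\cdot\beta)$ agree on $GX$.*

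*Proof.* The trace is invariant under the isomorphism $\eta_X$. So the defining property of $\kappa'$ gives $\kappa'_X=\mathbb S\eta_X\circ\kappa_X\circ\eta_{\mathbb SX}^{-1}$. By naturality,
$$\Sigma\eta_X\circ(G'\cdot\beta)_{GX}=(G'\cdot\beta)_{G'X}\circ\mathbb S\eta_X=G'(\beta_X)\circ\eta_{\mathbb SX}\circ\kappa_X^{-1}=\eta_{\Sigma X}\circ(G\cdot\beta)_{GX}.$$
Now cancel $\Sigma\eta_X$. ∎

On a complex of projective modules the trace is an alternating sum. It is thus unchanged by $\langle1\rangle$ and changes sign under $[1]$. Hence $\beta\in\mathcal N$ means exactly that
$$\langle1\rangle\cdot\beta=\beta,\qquad[1]\cdot\beta=-\beta.$$
Every $G$ commutes with the shifts, and so preserves $\mathcal N$.

**Descents.** The parity hypothesis excludes $\mathcal J=\{e\}$ and $\mathcal J=\{w_0\}$. For a simple reflection $s$, the number of $y\in\mathcal J$ with $\ell(ys)<\ell(y)$ is half the trace of $1+s$ on the right $W$-module of the cell $\mathcal J$. All simple reflections are conjugate in type $E$, so this number does not depend on $s$. It is therefore neither $0$ nor $|\mathcal J|$. The same holds for left descents, because $\mathcal J=\mathcal J^{-1}$.

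Now let $\beta\in\mathcal N$ be arbitrary.

**(i) Shuffling.** The derived shuffling functor is the autoequivalence $C_s=\operatorname{Cone}(\mathrm{Id}\langle-1\rangle\to\theta_s)$ [MS1]. The canonical map $C_s\to\langle-1\rangle[1]$ is invertible on objects killed by $\theta_s$. Choose $y\in\mathcal J$ with $\ell(ys)>\ell(y)$. Then $\theta_s$ kills $L_y$, and by (2) it also kills $\mathbb SL_y$. Lemmas 5 and 4 give
$$C_s\cdot\beta\approx-\beta.$$

**(ii) Twisting.** Let $\mathfrak a_s\subset A$ be the ideal generated by the primitive idempotents $e_w$ with $\ell(sw)<\ell(w)$. The derived twisting functor is $T_s=\mathfrak a_s\langle1\rangle\otimes_A^{\mathbf L}-$ [MS1, Remark 2.5]. The inclusion of $\mathfrak a_s$ gives $\eta:T_s\to\langle1\rangle$.

Choose $y\in\mathcal J$ with $\ell(sy)<\ell(y)$. Then $\eta_{P_y}$ is invertible, so $T_sI_y\cong\mathbb ST_sP_y\cong I_y\langle1\rangle$. The top of $I_y$ consists of copies of $L_{w_0}$, so $\mathfrak a_sI_y=I_y$. Thus $\eta_{I_y}$ is surjective, and hence invertible. Lemmas 5 and 4 give
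$$T_s\cdot\beta\approx\beta.$$

**(iii) Rescaling.** Let $\varepsilon$ be the twist by the automorphism of $A$ that multiplies $A_k$ by $(\sqrt{-1})^k$. Multiplying the degree $k$ part of each module by $(\sqrt{-1})^k$ defines an isomorphism of underlying functors $\eta:\mathrm{Id}\to\varepsilon$. It satisfies $\eta_{\Sigma X}=(-1)^b\Sigma\eta_X$. By Lemma 5,
$$\varepsilon\cdot\beta=(-1)^b\beta.$$

**(iv) Comparison.** The functor $R$ is the product of the $T_s$ along a reduced word for $w_0$. Let $C$ be the corresponding product of the $C_s$. We claim that $C\cong R\varepsilon$ as complexes of graded bimodules.

Both $C$ and $R$ send $A$ to the characteristic tilting module [MS1, Theorems 8 and 9]. So $R^{-1}C$ preserves projective modules.

Soergel's functor $\mathbb V:M\mapsto e_{w_0}M$ takes values in modules over the coinvariant algebra $\Lambda=e_{w_0}Ae_{w_0}$, which is generated in degree $2$. It is fully faithful on projective modules, and $\mathbb V\theta_s\cong\Lambda\otimes_{\Lambda^s}\mathbb V\langle1\rangle$ [So1]. The adjunction map $\Lambda\to\Lambda\otimes_{\Lambda^s}\Lambda$ is injective, and its cokernel is $\Lambda$ twisted by $s$. Hence $\mathbb VC_s\cong s^*\mathbb V\langle1\rangle$. On the other hand, $e_{w_0}\mathfrak a_s=e_{w_0}A$ gives $\mathbb VT_s\cong\mathbb V\langle1\rangle$. Therefore
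$$\mathbb VR^{-1}C\cong w_0^*\mathbb V=\mathbb V\varepsilon.$$
The last equality holds because $w_0=-1$ in types $E_7$ and $E_8$. Full faithfulness now gives $R^{-1}C(A)\cong\varepsilon(A)$ as graded bimodules, which proves the claim.

**Conclusion.** Statements (i)–(iii) hold for every $\beta\in\mathcal N$, so they can be iterated. With (iv) they give
$$(-1)^{\ell(w_0)}\beta\approx C\cdot\beta=R\cdot(\varepsilon\cdot\beta)\approx(-1)^b\beta.$$
Since $b+\ell(w_0)$ is odd, $\beta\approx0$. (In type $E_8$ the length $\ell(w_0)$ is even, so there the conclusion does not depend on the sign in (i).)

Let $\pi:M\to L_z\langle i\rangle$ be a simple quotient of the nonzero module $M=\theta_wL_d$. By adjunction, $\theta_{w^{-1}}L_z\ne0$. So (1) gives $w\preceq z\preceq d$, and $z\in\mathcal J$. Then
$$\Sigma\pi\circ\beta_M=\beta_{L_z\langle i\rangle}\circ\mathbb S\pi=0,$$
so $\beta_M$ is not invertible. ∎
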